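# Duality for the refined twisted torsion of 3-manifolds, by Dehn filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedl, Kim and Kitayama determined exactly how the sign-refined twisted Reidemeister torsion of a 3-manifold $N$ with empty or toroidal boundary changes when the representation is dualized. We give a short proof. Their formula holds a priori up to an error in $\pm H_1(N)$. A symmetry shows that the error is trivial for the solid torus, and the error is preserved by Dehn filling. Since $N$ is a Dehn filling of the exterior of a link with unknotted components, the error is always trivial.

## 1. Introduction

Let $N$ be a compact, connected, orientable smooth 3-manifold whose boundary consists of $b\ge 0$ tori. We write $H_1(N)=H_1(N;\mathbb Z)$ multiplicatively. Let $\varphi\colon\pi_1N\to GL(d,F)$ be a representation over any field, and put $\varphi^*(g)=\varphi(g^{-1})^{\mathsf T}$. For a $\mathrm{Spin}^c$ structure $s$ and a homology orientation $\omega$, let $\tau(N,\varphi,s,\omega)\in F$ be the sign-refined torsion, whose definition is recalled in §2.

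**Theorem** ([FKK, Theorem 1.1]). *If $H_*(\partial N;\varphi)=0$, then for all $s$ and $\omega$,*
$$\tau(N,\varphi^*,s,\omega)=(-1)^{db}\,\det\varphi(c_1(s))\;\tau(N,\varphi,s,\omega).\tag{1}$$
*Equivalently, if $F$ has a (possibly trivial) involution and $\varphi^\dagger=\overline{\varphi^*}$, then*
$$\overline{\tau(N,\varphi,s,\omega)}=(-1)^{db}\,\det\varphi^\dagger(c_1(s))\;\tau(N,\varphi^\dagger,s,\omega).\tag{2}$$

To pass between (1) and (2), apply the involution. It commutes with torsion, and $\det\varphi^\dagger=\overline{\det\varphi}^{\,-1}$.

**A misprint.** The July 2011 version of [FKK] prints $\det\varphi$ in place of $\det\varphi^\dagger$ in (2), although the last step of its proof (§7.2) gives (2). The two forms agree when $\varphi$ is conjugate to $\varphi^\dagger$, as in all the applications there. In general the printed form cannot hold. Take the solid torus, $F=\mathbb Q$, and $\varphi(h)=2$ for a generator $h$. Replacing $s$ by $hs$ multiplies the nonzero left side by $1/2$ and the printed right side by $8$, by (3) below.

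**Earlier work.** Duality for torsion up to a unit goes back to Franz and Milnor [Mi62]. Twisted versions up to a unit are in [Ki, KL, HSW]. Turaev introduced the refined torsions and proved exact duality in the abelian case [Tu86, Tu90, TuS]. Farber and Turaev [FT] treated flat bundles on closed odd-dimensional manifolds, and Kitayama [Ky] treated knot exteriors.

The only proof I know of the full theorem is that of [FKK]. Following Turaev, it computes the unit in three stages.

1. It identifies the Euler structure given by dual cells with the reversed vector field (§4 there).
2. It tracks the signs and dual homology orientations through the duality of chain complexes (§5).
3. It compares $N$ with $(N,\partial N)$, which requires the sign of the torsion of their real homology sequence (§6).

**What is new.** The proof below makes none of these computations and assumes no case of refined duality, not even the abelian or closed case. We define a *defect*, which measures the failure of (1) and makes sense for every representation, acyclic or not. We then show that:

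- the defect has the form $\epsilon^d\det\varphi(g)$, with $\epsilon=\pm1$ and $g\in H_1(N)$ independent of $\varphi$;
- it is trivial for $S^1\times D^2$ and $T^2\times I$, by symmetry;
- it is unchanged by Dehn filling, because its definition is local.

The Lickorish–Wallace theorem then forces it to be trivial. The sign $(-1)^{db}$ and the class $c_1(s)$ are both read off from the action of complex conjugation on the two basic manifolds.

Several ingredients are borrowed. The torsion of the Poincaré duality map is familiar from surgery theory [Wl, Ko]. Gluing Euler structures along tori, and singling them out by symmetry, are ideas of Turaev [TuS, §1]; the latter is also used in [FKK, §6].

## 2. Definitions and classical tools

### 2.1. Even complexes

Let $C$ be a finite acyclic complex over $F$ with bases $c_i$. Choose families $u_i\subset C_i$ such that $\partial u_i$ is a basis of $\partial C_i$. The torsion of $C$ is
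$$\tau(C)=\prod_i\,[\partial u_{i+1},u_i\,/\,c_i]^{(-1)^{i+1}}.$$

Call a complex *even* if every $C_i$ has even dimension. In an even acyclic complex every $u_i$ has even length, by induction on $i$. The signs in the elementary identities for torsion [Tu01, §§1–2] come from permuting or negating such families. So for even acyclic complexes these identities hold without signs:

- **(A)** $\tau(C)=\det(\partial+\gamma\colon C_{\rm even}\to C_{\rm odd})$ for any chain contraction $\gamma$.
- **(B)** $\tau(C^\vee)=\tau(C)$, where $C^\vee_i=\mathrm{Hom}(C_{3-i},F)$ has the dual basis. This follows by transposing (A).
- **(C)** $\tau(C)=\tau(C')\tau(C'')$ if $0\to C'\to C\to C''\to0$ is exact with compatible bases.

For a quasi-isomorphism $f\colon C\to C'$ of even based complexes, let $\tau(f)$ be the torsion of its mapping cone. By (C), $\tau(f)$ is multiplicative for maps of short exact sequences of even based complexes. Also by (C), $\tau(f)=\tau(C')/\tau(C)$ when $C$ and $C'$ are acyclic.

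Call a triangulation *even* if it has an even number of simplices in each dimension. There are two sources of these.

- *The barycentric subdivision of a complex with $\chi=0$ is even.* Its number of vertices is congruent to $\chi$ mod 2. For $k\ge1$, its $k$-simplices $\sigma_0<\dots<\sigma_k$ are paired off by replacing $\sigma_0$ with the opposite face of $\sigma_1$.
- *If $T$ is even, so is the standard prism triangulation of $T\times I$.* Its simplex counts are integer combinations of those of $T$.

### 2.2. The refined torsion

This subsection recalls the definitions needed to state the theorem.

**$\mathrm{Spin}^c$ structures.** A $\mathrm{Spin}^c$ structure $s$ is represented by a nowhere-zero vector field $v$ on $N$ pointing outward along $\partial N$. Two such fields are identified if they are homotopic, through such fields, away from a point. The group $H_1(N)$ acts freely and transitively on these structures.

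Take a generic section of $TN/\mathbb Rv$ that is a nonzero constant tangent field on each boundary torus $\mathbb R^2/\mathbb Z^2$. Its zero set represents $c_1(s)\in H_1(N)$. See [TuS, §§1.1–1.2], which also gives the equivalent definition of $c_1$ by reversing $v$.

**Markings.** Let $X$ be a smooth triangulation of $N$. A *marking* of a set of simplices consists of an order, an orientation of each simplex, and a path from a common base point to each simplex. We regard representations as local systems. Transporting a basis of the fibre along the paths of a marking of $X$ gives a basis of $C_*(X;\varphi)$. For $\varphi^*$ we use the dual basis of the fibre.

**The $\mathrm{Spin}^c$ structure of a marking** [Tu90, §6]. Attach a collar $\partial N\times[0,1]$ with a prism triangulation. Choose a centre in each simplex, at height $\frac12$ for the simplices inside the collar. The Stiefel vector field is given on each simplex by a universal formula in the centres of its faces. It vanishes exactly at the centres, with index $(-1)^{\dim\sigma}$ at the centre of $\sigma$, and it points outward along $\partial N\times\{\frac14\}$.

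Cut the collar off at height $\frac14$. Make the paths of the marking embedded and disjoint away from the base point, and thicken their union to a ball. Replace the field inside this ball by a nowhere-zero one. The result represents the structure $s$ of the marking. Centres can be moved continuously, so their choice does not matter.

**Torsion.** If $\varphi$ is not acyclic on $N$, the refined torsion is $0$. Otherwise
$$\tau(N,\varphi,s,\omega)=\eta^d\,\tau(C_*(X;\varphi)),$$
computed with a marking whose structure is $s$. Here $\eta=\pm1$ is Turaev's sign. All we need about $\eta$ is that it does not depend on $\varphi$ and that it changes sign with $\omega$.

The same definition applies to any finite connected CW complex with $\chi=0$, with the class of the system of paths (an Euler structure) in place of $s$. The result is invariant under subdivision, and for a smooth manifold it is independent of the smooth triangulation [Tu86, §3; Tu90, §3]; see also [FT, §6]. In particular $\tau$, like $c_1$, is natural under diffeomorphisms. Finally, the definitions give, for $h\in H_1(N)$,
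$$\tau(N,\varphi,hs,\pm\omega)=(\pm1)^d\det\varphi(h)^{-1}\,\tau(N,\varphi,s,\omega),\qquad c_1(hs)=h^2c_1(s).\tag{3}$$

### 2.3. Three classical theorems

Besides ordinary Poincaré duality, we use the following.

- **Whitehead** (see [Mi66, §7], [Co]). Subdivisions and collapses are simple homotopy equivalences, that is, they have zero Whitehead torsion. This property is preserved by homotopies, compositions and homotopy inverses.
- **Extension of triangulations** [Mu, Theorem 10.6]. A smooth triangulation of the boundary of a smooth manifold extends to a smooth triangulation of the manifold.
- **Lickorish–Wallace** [Li, Wa]. Every closed connected orientable 3-manifold contains a link whose exterior is diffeomorphic to the exterior of a link in $S^3$.

## 3. The defect

**Lemma 1.** *A smoothly triangulated torus $T$ has a marking such that $\tau(C_*(T;\varphi))=1$ for every acyclic representation $\varphi$ of $\pi_1T$.*

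We call such a marking *standard*.

*Proof.* With a suitable marking, the usual four-cell structure on $T$ has chain complex
$$F^d\xrightarrow{\binom{-B}{A}}F^{2d}\xrightarrow{(A\ \ B)}F^d,$$
where $A$ and $B$ commute. If $A$ is invertible, the torsion is
$$\det\begin{pmatrix}-B&I\\A&0\end{pmatrix}\Big/\det A=(-1)^d.$$
In general, replace $A$ by $A+tI$, which commutes with $B$ and is invertible over $F(t)$. Families $u_i$ that compute the torsion at $t=0$ also compute it over $F(t)$. So we may set $t=0$, and the torsion is again $(-1)^d$.

By invariance of the refined torsion, the given triangulation has a marking with torsion $(\pm1)^d$, where the sign does not depend on $\varphi$. If the sign is negative, reverse the orientation of one simplex. ∎

**Models.** A *model* of $N$ consists of:

- an orientation of $N$;
- an even smooth triangulation $X$ whose boundary $Y$ is a barycentric subdivision;
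- a choice of one vertex in each simplex;
- a standard marking of each boundary torus, and any marking of the remaining simplices.

Models exist by §2.1 and Lemma 1. We merge these markings into a marking of $X$ by concatenating the orders and joining the base points to a common one by paths. Each marked set has Euler characteristic zero and an even number of simplices in each dimension. Hence neither the joining paths nor the order of concatenation affects any torsion below. Let $s_X$ be the $\mathrm{Spin}^c$ structure of the merged marking.

**The duality map.** Let $X'$ be the barycentric subdivision of $X$, and let $D\sigma\subset X'$ be the cell dual to $\sigma$. The cells $D\sigma$ with $\sigma\not\subset Y$ form a complex $X^*$. Orient $D\sigma$ using the orientations of $\sigma$ and $N$, with the usual convention that makes the incidence numbers of dual cells those of $X$ transposed. Then
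$$C_*(X,Y;\varphi^*)^\vee=C^{3-*}(X,Y;\varphi)=C_*(X^*;\varphi).$$
Sending the barycentre of each simplex to its chosen vertex defines a simplicial map $\theta\colon X'\to X$. It maps each simplex of $X$ into itself, so it is homotopic to the identity. Its restriction to $X^*$ induces the Poincaré duality map
$$P_\varphi\colon C^{3-*}(X,Y;\varphi)\longrightarrow C_*(X;\varphi),$$
a quasi-isomorphism of even based complexes.

**Definition.** The *defect* of the model is the function
$$\delta_X(\varphi)=(-1)^{db}\,\det\varphi(c_1(s_X))\;\tau(P_\varphi)\in F^\times .$$
It is defined for all representations of $\pi_1N$ over all fields, with no acyclicity assumption.

Suppose for a moment that $\varphi$ is acyclic on $\partial N$. Then so is $\varphi^*$, by Poincaré duality on $\partial N$. Hence $H_*(N;\varphi^*)\cong H_*(N,\partial N;\varphi^*)$, which is dual to $H_{3-*}(N;\varphi)$. So either both sides of (1) are zero, or $\varphi$ and $\varphi^*$ are both acyclic on $N$. Only the second case needs proof.

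**Lemma 2.** *Let $X$ be a model of $N$.*

(a) *If $\varphi$ is acyclic on $N$ and on $\partial N$, then (1) holds for all $s,\omega$ if and only if $\delta_X(\varphi)=1$.*

(b) *There are $\epsilon\in\{\pm1\}$ and $g\in H_1(N)$ such that $\delta_X(\varphi)=\epsilon^d\det\varphi(g)$ for every $\varphi$.*

*Proof.* (a) The boundary markings are standard, so (B) and (C) give
$$\tau\big(C_*(X,Y;\varphi^*)^\vee\big)=\tau\big(C_*(X,Y;\varphi^*)\big)=\tau\big(C_*(X;\varphi^*)\big).$$
Therefore
$$\tau(P_\varphi)=\frac{\tau(C_*(X;\varphi))}{\tau(C_*(X;\varphi^*))}=\frac{\tau(N,\varphi,s_X,\omega)}{\tau(N,\varphi^*,s_X,\omega)},$$
since the same sign $\eta^d$ occurs in the numerator and the denominator. This proves the claim for $s=s_X$. By (3), replacing $s$ by $hs$ multiplies both sides of (1) by $\det\varphi(h)$.

(b) The manifold $N$ collapses onto $X^*$: for the simplices $\sigma\subset Y$, in order of increasing dimension, collapse $D\sigma$ from its free face $D\sigma\cap\partial N$. The map $\theta\colon X^*\to X$ is homotopic to the inclusion, so by Whitehead's theorem it is a simple homotopy equivalence.

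Let $\gamma$ be a contraction of its mapping cone over $\mathbb Z[\pi_1N]$. Simplicity means that the matrix of $\partial+\gamma$ is, after stabilization, a product of elementary matrices and of diagonal matrices with entries in $\pm\pi_1N$. Apply $\varphi$ and take determinants. By (A), $\tau(P_\varphi)$ has the stated form. Hence so does $\delta_X(\varphi)$. ∎

## 4. The defect is trivial

**Lemma 3.** *Every model of $S^1\times D^2$ or of $T^2\times I$ has defect identically $1$.*

*Proof.* Write $N=S^1\times R$, where $R\subset\mathbb C$ is a round disc or annulus centred at $0$. Let $\iota(z,w)=(\bar z,\bar w)$. This diffeomorphism inverts every element of the free abelian group $\pi_1N=H_1(N)$.

On $H_0(N;\mathbb R)$ and $H_2(N;\mathbb R)$ it acts trivially, and on $H_1(N;\mathbb R)\cong\mathbb R^b$ it acts by $-1$. Hence $\iota_*\omega=(-1)^b\omega$.

Write $\iota_*s=hs$. Then $c_1(s)^{-1}=c_1(\iota_*s)=h^2c_1(s)$. Since $H_1(N)$ is torsion-free, $h=c_1(s)^{-1}$.

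Let $\alpha$ be the inclusion of $\pi_1N$ into the units of the fraction field of $\mathbb Q[\pi_1N]$. Then $\alpha^*=\alpha\circ\iota_*$, so naturality and (3) give
$$\tau(N,\alpha^*,s,\omega)=\tau(N,\alpha,\iota_*s,\iota_*\omega)=(-1)^b\,\alpha(c_1(s))\,\tau(N,\alpha,s,\omega).$$
This is (1) for $\alpha$. A nontrivial rank-one local system on a circle or a torus is acyclic, so Lemma 2(a) gives $\delta_X(\alpha)=1$. In the notation of Lemma 2(b), this says $\epsilon\,\alpha(g)=1$. Hence $\epsilon=1$ and $g=1$. ∎

**Lemma 4.** *Let $N=M\cup_TV$ be obtained by gluing a solid torus $V$ to a boundary torus $T$ of $M$. Every model of $M$ extends to a model of $N$ whose defect satisfies*
$$\delta_N(\varphi)=\delta_M(\varphi|_M)\quad\text{for every representation }\varphi\text{ of }\pi_1N.$$

*Proof.* The triangulation of $T$ is the barycentric subdivision of some triangulation $T_0$. Extend $T_0$ over $V$, subdivide barycentrically, and insert a prism collar $T\times[0,1]$ along $T=T\times\{0\}$. This gives an even triangulation of $V$. Choose a vertex in each new simplex, and mark the new simplices using paths in $V$. Merge this marking with those of $T$ and of the interior of $M$, and extend the orientation of $M$. We obtain a model of $N$.

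Call a quantity *local* if it depends only on the data on $V$. These data are its orientation, triangulation and chosen vertices, and the markings of $T$ and of $V\setminus T$. We show that the defect changes by a local factor, and then evaluate this factor on an example.

*The duality map.* The interior simplices of $N$ are the interior simplices of $M$ together with all simplices of $V$. An interior simplex of $M$ has the same dual cell in $M$ as in $N$. So, with coefficients in $\varphi$, we have a map of exact sequences of even based complexes:
$$\begin{array}{ccccccccc}
0&\to&C^{3-*}(M,\partial M)&\to&C^{3-*}(N,\partial N)&\to&C^{3-*}(V)&\to&0\\
&&\downarrow P^M&&\downarrow P^N&&\downarrow Q\\
0&\to&C_*(M)&\to&C_*(N)&\to&C_*(V,T)&\to&0.
\end{array}$$
The induced map $Q$ is a quasi-isomorphism by the five lemma, and $\tau(P^N)=\tau(P^M)\,\tau(Q)$. Since $\theta(M)\subset M$, the map $Q$ sends a cochain supported on $\sigma$ to $\theta(D\sigma\cap V)$, with the same coefficient. So $\tau(Q)$ is a local function of $\varphi|_V$.

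*The Chern class.* In the inserted collar, put the centres at height $\frac12$, and cut along $T\times\{\frac14\}$. On one side the Stiefel field of $N$ is exactly the field used in §2.2 to construct $s_M$. On the other side, a solid torus $V^-\subset V$, it is a local field whose zeros are the centres of the new simplices.

Thicken the paths of the new simplices to a ball in $V^-$. As the ball for $N$, take this ball, the ball for $M$, and a tube joining them. The total index in each of the two balls is zero, so we can remove the zeros in each separately. Thus $s_N$ is represented by $v\cup w$, where $v$ represents $s_M$ and $w$ is a field on $V^-$ chosen independently of $M$.

Compute $c_1(s_N)$ from a section that is a nonzero constant field on $T\times\{\frac14\}$. Its zero set splits into two cycles, one on each side. Hence $c_1(s_N)=c_1(s_M)\,k$ in $H_1(N)$, for a local class $k\in H_1(V)$.

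*Conclusion.* The number of boundary tori drops by one. Therefore
$$\delta_N(\varphi)=\delta_M(\varphi|_M)\;\kappa(\varphi|_V),\qquad\text{where }\ \kappa(\psi)=(-1)^d\det\psi(k)\,\tau(Q_\psi),\tag{4}$$
and the function $\kappa$ is local.

Now keep the data on $V$, and replace $M$ by the prism $M_0=T\times[-1,0]$, with a model extending the data on $T$. Then (4) holds with the same $\kappa$. The manifold $M_0\cup V$ is a solid torus, so both defects in (4) are $1$ by Lemma 3. Every representation of $\pi_1V$ extends to $M_0\cup V$. Hence $\kappa\equiv1$. ∎

The last lemma is a standard variant of the Lickorish–Wallace theorem; compare [Ro, Chapter 9].

**Lemma 5.** *There is a link $L\subset S^3$, each of whose components is unknotted, such that $N$ is obtained from the exterior of $L$ by Dehn filling some of its boundary tori.*

*Proof.* Fill the boundary tori of $N$ to get a closed manifold. Take a link in it as in the Lickorish–Wallace theorem, and isotope this link off the cores of the filling tori, and so into $N$. Its exterior in $N$ is the exterior of a link $L_0\subset S^3$. Drilling out one more knot if necessary, we may assume $L_0\neq\emptyset$.

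In a diagram of $L_0$, choose crossings whose change unknots each component. Around each of them drill out a small round circle encircling the two strands. A full twist along the disc bounded by such a circle changes the crossing, and preserves the diffeomorphism type of the exterior. After these twists all components, including the new circles, are unknotted. ∎

**Proof of the Theorem.** Let $M$ be the exterior of the link $L=L_1\cup\dots\cup L_m$ from Lemma 5, with each $L_i$ oriented. Choose a model of $M$. By Lemma 2(b), $\delta_M(\psi)=\epsilon^{\dim\psi}\det\psi(g)$ for some $\epsilon=\pm1$ and $g\in H_1(M)$.

Fix $i$, and fill back every component except $L_i$. The result is the exterior of $L_i$, which is a solid torus. The character
$$\psi_i\colon\pi_1M\to\mathbb Q(t)^\times,\qquad x\mapsto t^{\operatorname{lk}(x,L_i)},$$
extends over this solid torus. So Lemmas 4 and 3 give
$$\epsilon\,t^{\operatorname{lk}(g,L_i)}=\delta_M(\psi_i)=1 .$$
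Hence $\epsilon=1$ and $\operatorname{lk}(g,L_i)=0$ for all $i$. These linking numbers identify $H_1(M)$ with $\mathbb Z^m$, so $g=1$ and $\delta_M\equiv1$.

Since $N$ is a Dehn filling of $M$, Lemma 4 gives a model of $N$ with $\delta_N\equiv1$. By Lemma 2(a) and the paragraph before it, (1) holds whenever $H_*(\partial N;\varphi)=0$. ∎
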